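\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lehmer's problem on sets of capacity one]
{Lehmer's problem and integer approximation on sets of capacity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact set of capacity one carries a version of Mahler's measure, and the unit disk gives the classical one. We solve Lehmer's problem for almost every symmetric $C^1$ domain of capacity one: the least measure of an irreducible integer polynomial of degree $n$ is $\sqrt n$, up to powers of $\log n$. For an arbitrary symmetric continuum of capacity one, we describe the limits of integer polynomials in the Bergman spaces $A^p$, $0<p<2$. For $p>2$, almost every domain admits only trivial limits. The case of the disk answers a question of Pritsker on approximation. The classical Lehmer problem remains open.
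\end{abstract}

\maketitle

\section{Generalized Mahler measure and Lehmer's problem}

Let $K\subset\C$ be a connected compact set of logarithmic capacity $1$, symmetric about the real axis and with connected complement. We keep these assumptions throughout. There is a conformal map
\begin{align}\label{1.1}
\varphi(w)=w+\sum_{j=1}^\infty b_jw^{1-j},\qquad b_j\in\R,
\end{align}
of $\{|w|>1\}$ onto $\C\setminus K$. The Green function $G$ equals $\log|\varphi^{-1}|$ off $K$ and $0$ on $K$, and the equilibrium measure $\mu$ of $K$ satisfies $\int\log|z-t|\,d\mu(t)=G(z)$, see \cite{Ra}. The Mahler measure of $P(z)=c_0\prod_{j=1}^n(z-z_j)$ on $K$ is
\[
M_K(P):=\exp\left(\int\log|P|\,d\mu\right)=|c_0|\exp\left(\sum_{j=1}^nG(z_j)\right).
\]
This height was studied by Rumely \cite{Ru} and Pritsker \cite{Pr2}, see also \cite{LL}. It is multiplicative, and $M_K(P)\ge1$ for all nonzero $P\in\Z[z]$. Lehmer's problem for $K$ asks whether
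\begin{align}\label{1.2}
\inf\{M_K(P):P\in\Z[z],\ M_K(P)>1\}>1.
\end{align}

When $K$ is the closure of the unit disk $\D$, this is the classical problem, surveyed in \cite{Sm}. Up to the constant, the best known estimate for irreducible non-cyclotomic polynomials of large degree $n$ is still Dobrowolski's bound $\log M_K(P)\ge c(\log\log n/\log n)^3$ \cite{Do}, although Dimitrov \cite{Di} proved the weaker conjecture of Schinzel and Zassenhaus. Pritsker showed that the gap disappears if one averages $\log|P|$ over the area of $\D$ \cite{Pr1}, and that \eqref{1.2} for a lemniscate $\{|V|\le1\}$, with monic $V\in\Z[z]$, is equivalent to the classical problem \cite{Pr3}. Filled Julia sets of monic integer polynomials lead to the dynamical Lehmer problem, see Habegger and Schmidt \cite{HS}. We know of no set for which \eqref{1.2} has been proved. We show that it holds for almost all smooth sets, in a very strong form.

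To make this precise, let $X$ be the real Banach space of functions $\psi(w)=\sum_{j\ge1}b_jw^{1-j}$, $b_j\in\R$, analytic for $|w|>1$, such that $\psi$ and $\psi'$ extend continuously to the unit circle $\T$. Its norm is $\sup|\psi|+\sup|\psi'|$. If $\varphi(w)=w+\psi(w)$ is injective and $\varphi'\ne0$ on $\{|w|\ge1\}$, we call the corresponding set $K$ a \emph{smooth domain}. Then $\varphi$ is bi-Lipschitz, and $K$ is a closed Jordan domain with $C^1$ boundary. Smooth domains form an open subset of $X$. Following Christensen \cite{Ch} and Hunt, Sauer and Yorke \cite{HSY}, we say that a property holds for \emph{almost every} smooth domain if the exceptions lie in a Borel set all of whose translates are null for some Borel probability measure on $X$. Such a property holds for a dense set of smooth domains. Our main result is the following.

\begin{theorem}\label{thm1.1}
For almost every smooth domain $K$ there is $n_0=n_0(K)$ such that every $P\in\Z[z]$ of degree $n\ge n_0$ with simple zeros satisfies
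\begin{align}\label{1.3}
M_K(P)\ge\frac{\sqrt n}{(\log n)^{25}}.
\end{align}
\end{theorem}

The measure we use is explicit. Let $\xi_j$ be independent standard real Gaussian variables. Given any $\psi_0\in X$, we prove that the conclusion holds almost surely whenever
\begin{align}\label{1.4}
\varphi(w)=w+\psi_0(w)+\sum_{j=1}^\infty\sigma_j\xi_jw^{1-j},\qquad \sigma_j:=\frac1{j^{3/2}\log^2(j+1)},
\end{align}
defines a smooth domain. The order $\sqrt n$ cannot be improved, as a variant of Hilbert's argument \cite{Hi} shows.

\begin{proposition}\label{prop1.2}
For every smooth domain $K$ and every $n\ge2$, there is a monic irreducible $P\in\Z[z]$ of degree $n$ with $M_K(P)\le C(K)\sqrt n\,\log n$.
\end{proposition}

Thus, for almost every $K$, the least height $n^{-1}\log M_K(P)$ of an algebraic number of degree $n$ is asymptotic to $(\log n)/(2n)$. In particular, Northcott's finiteness theorem holds for $M_K$ with no bound on the degree.

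\begin{corollary}\label{cor1.3}
For almost every smooth domain $K$, the following hold.

{\noindent\rm(a)} For each $T$, only finitely many irreducible $P\in\Z[z]$ satisfy $M_K(P)\le T$.

{\noindent\rm(b)} Lehmer's inequality \eqref{1.2} is true.
\end{corollary}

Part (a) should be compared with the theorem of Fekete and Szeg\H{o} \cite{FS}, by which every neighborhood of $K$ contains infinitely many complete sets of conjugate algebraic integers. Cyclotomic polynomials show that the disk is an exception to Theorem \ref{thm1.1}, and our method gives nothing for the classical problem. It also does not exhibit a particular $K$ satisfying \eqref{1.3}.

The proof compares two quantities. Consider the first $k$ coefficients in the expansion of $P\circ\varphi$ at infinity. The random part of \eqref{1.4} displaces them by a relative amount of about $n/k$. On the other hand, the discriminant of $P$ is a nonzero integer, and this limits the oscillation of $\log|P\circ\varphi|$ at frequency $k$ to about $\sqrt{n/k}$. An integer polynomial of small measure is therefore very unlikely to absorb the displacement.

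\section{Integer approximation in Bergman spaces}

Approximation by integer polynomials on sets of capacity less than $1$ goes back to Fekete, see \cite{Fer}. There the obstructions come from algebraic integers lying in the set together with all their conjugates. At capacity $1$, nontrivial uniform approximation is impossible, since $\sup_K|P|\ge M_K(P)\ge1$ for all nonzero $P\in\Z[z]$. Pritsker \cite[Theorem 4.3]{Pr1} observed that it becomes possible in the Bergman spaces $A^p(\D)$, $1<p<\infty$, by means of partial sums of Taylor series. That argument is special to the disk centered at the origin. We show that the phenomenon extends to all sets $K$ when $p<2$, but not when $p>2$.

Suppose that $K$ has positive area, and let $A^p(K)$ be the closure of $\R[z]$ in $L^p(K)$, where
\[
\|f\|_p:=\left(\iint_K|f|^p\,dA\right)^{1/p},\quad 0<p<\infty.
\]
Its elements are analytic in the interior of $K$. For a closed Jordan domain whose boundary has zero area, the Farrell--Markushevich theorem identifies $A^p(K)$ with the space of Bergman functions such that $f(\bar z)=\overline{f(z)}$. Let $\mathcal Q(K)$ be the set of nonconstant monic $Q\in\Z[z]$ with all zeros in the interior of $K$. For such $Q$, let $r_Q(f)$ be the polynomial of degree less than $\deg Q$ that interpolates $f$ at the zeros of $Q$, counting multiplicities. The next result requires no regularity of $\partial K$.

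\begin{theorem}\label{thm2.1}
Let $0<p<2$. A function $f\in A^p(K)$ is a limit in $A^p(K)$ of polynomials from $\Z[z]$ if and only if
\begin{align}\label{2.1}
r_Q(f)\in\Z[z]\quad\text{for all }Q\in\mathcal Q(K).
\end{align}
The set of such $f$ is always uncountable.
\end{theorem}

In particular, $\Z[z]$ is dense in $A^p(K)$ if the interior of $K$ contains no complete set of conjugate algebraic integers. Theorem \ref{thm1.1} shows that the exponent $2$ is the correct threshold.

\begin{theorem}\label{thm2.2}
For almost every smooth domain $K$ and all $p>2$, each bounded subset of $A^p(K)$ contains only finitely many polynomials from $\Z[z]$. Hence every limit of integer polynomials in $A^p(K)$ is an integer polynomial.
\end{theorem}

We leave the case $p=2$ open.

\section{The unit disk}

Pritsker \cite[Section 4]{Pr1} asked whether his approximation theorem extends to $0\le p\le1$. The endpoint $p=0$ refers to the areal Mahler measure
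\[
\|f\|_0:=\exp\left(\frac1\pi\iint_\D\log|f|\,dA\right).
\]
The answer is positive.

\begin{corollary}\label{cor3.1}
Let $0\le p\le1$, and let $f$ be analytic in $\D$. Assume that $\|f\|_p<\infty$ if $p>0$, and that $\log^+|f|$ is integrable over $\D$ if $p=0$. Then $\|f-P_n\|_p\to0$ for some sequence $P_n\in\Z[z]$ if and only if the Taylor coefficients of $f$ at $0$ are integers.
\end{corollary}

He also asked whether approximation in the classical Mahler measure $M$ can be nontrivial. This has an elementary answer in the Smirnov class, which contains all Hardy spaces $H^p$, $p>0$.

\begin{proposition}\label{prop3.2}
If $f$ belongs to the Smirnov class of $\D$, and $M(f-P_n)\to0$ for some sequence $P_n\in\Z[z]$, then $f\in\Z[z]$.
\end{proposition}

\section{Proofs}

\subsection{Auxiliary results}

We write $L:=\log n$. The letters $c,C$ denote positive constants that may change from line to line. The Salem--Zygmund inequality \cite[Ch. 6]{Ka} gives, for $n\ge2$ and real $x_j$,
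\begin{align}\label{4.1}
\Prob\left(\max_{|u|\le1}\Big|\sum_{j=0}^nx_j\xi_{j+1}u^j\Big|>C\Big(L\sum_{j=0}^nx_j^2\Big)^{1/2}\right)\le n^{-3}.
\end{align}
By the Borel--Cantelli lemma, the block $2^m\le j<2^{m+1}$ of the series in \eqref{1.4} almost surely has norm $O(m^{-3/2})$ in $X$. Hence this series defines a Borel probability measure on $X$.

The first lemma is the usual regularized energy inequality, cf. \cite{FR,Pr2}.

\begin{lemma}\label{lem4.1}
Let $z_1,\ldots,z_n$ be distinct, and let $\lambda_j$ be the normalized arclength on $|z-z_j|=r_j$. Set $V(z):=\sum_j\log\max(|z-z_j|,r_j)-nG(z)$. Then
\[
0\le\frac1{2\pi}\iint_\C|\nabla V|^2\,dA\le-\sum_{i\ne j}\log|z_i-z_j|-\sum_j\log r_j+2n\sum_j\int G\,d\lambda_j.
\]
\end{lemma}

\begin{proof}
We have $V(z)=\int\log|z-t|\,d\nu(t)$, where $\nu=\sum_j\lambda_j-n\mu$ has total mass zero and finite energy. Thus the middle term equals $-\iint\log|z-t|\,d\nu\,d\nu$. Expand this integral, and use that $\int G\,d\mu=0$ and that $\iint\log|z-t|\,d\lambda_i\,d\lambda_j$ equals $\log r_j$ for $i=j$ and is at least $\log|z_i-z_j|$ for $i\ne j$.
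\end{proof}

For $P\in\Z[z]$ of degree $n$, the function $F(u):=u^nP(\varphi(1/u))$ is analytic in $\D$. Let $J(r)$ be the mean of $\log|F|$ over $|u|=r$. By Jensen's formula,
\begin{align}\label{4.2}
\frac1{2\pi}\int_0^{2\pi}\log|\varphi(e^{i\theta}/r)-t|\,d\theta=\max(G(t),-\log r),\qquad t\in\C,\ 0<r<1.
\end{align}
Hence $J(r)=\log|c_0|+\sum_j\max(G(z_j)+\log r,0)$ is nondecreasing, and
\begin{align}\label{4.3}
0\le J(r)\le\log M_K(P).
\end{align}

\begin{lemma}\label{lem4.2}
Suppose that $|\varphi'|\ge1/B$. Let $P\in\Z[z]$ have degree $n\ge e^{4B}$ and simple zeros, and let $M_K(P)\le n$. For each $r\in(0,1)$ there is $N(u)=\sum_{j\ge1}N_ju^j$, $N_j\in\R$, such that
\[
\sum_{j\ge1}jN_j^2\le7nL\quad\text{and}\quad\big|F(ru)e^{-N(u)}\big|\le e^{J(r)+B},\quad u\in\D.
\]
\end{lemma}

\begin{proof}
The function $G$ is Lipschitz with constant $B$. Apply Lemma \ref{lem4.1} to the zeros of $P$, with $r_j=1/n$. The discriminant satisfies $|c_0|^{2n-2}\prod_{i\ne j}|z_i-z_j|\ge1$, so that
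\[
\frac1\pi\iint_\C|\nabla V|^2\,dA\le2nL+4n(\log M_K(P)+B)\le7nL.
\]
Put $U(u):=\log|c_0|+V(\varphi(1/(ru)))$ for $|u|\le1$. This function is Lipschitz, $U(\bar u)=U(u)$, and $U(u)\ge\log|F(ru)|$. Integrating \eqref{4.2} against each $\lambda_j$, we see that the mean $U_0$ of $U$ over $\T$ is at most $J(r)+B$. Write the harmonic extension of $U|_\T$ to $\D$ as $U_0+\operatorname{Re}N$, with $N(0)=0$. It majorizes the subharmonic function $\log|F(ru)|$. Its Dirichlet integral is $\pi\sum jN_j^2$, and this is at most the Dirichlet integral of $V$ by Dirichlet's principle and conformal invariance.
\end{proof}

\begin{lemma}\label{lem4.3}
Let $2\le k\le n$, and let $\mathcal E$ be the set of real polynomials $\sum_{j=1}^{k-1}N_ju^j$ with $\sum jN_j^2\le7nL$. There is $\mathcal N_k\subset\mathcal E$, with at most $(CL\sqrt{n/k})^k$ elements, such that every element of $\mathcal E$ is within distance $1$ of $\mathcal N_k$ in the supremum norm on $\D$.
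\end{lemma}

\begin{proof}
Let $d=k-1$, and let $\mathcal B\subset\R^d$ be the unit ball of that norm. Then $\mathcal B\subset\mathcal E$, so a maximal $1$-separated subset of $\mathcal E$ has at most $3^d\vol\mathcal E/\vol\mathcal B$ elements. The ellipsoid $\mathcal E$ has volume at most $(C\sqrt{nL}/k)^d$. By \eqref{4.1}, a Gaussian vector with independent coordinates of variance $c/(kL)$ lies in $\mathcal B$ with probability at least $1/2$. Bounding its density, we obtain $\vol\mathcal B\ge(c/\sqrt{kL})^d$.
\end{proof}

For a power series $S=\sum S_ju^j$, set $|S|_m:=(\sum_{j<m}|S_j|^2)^{1/2}$. Given $\ell$, let $T(S)$ be the lower triangular $\ell\times\ell$ matrix of multiplication by $S$ modulo $u^\ell$. Its operator norm is at most $\sup_\D|S|$. Singular values are listed as $s_0\ge s_1\ge\ldots\ge s_{\ell-1}$.

\begin{lemma}\label{lem4.4}
Let $S$ be analytic in $\D$, with $|S|\le1$. If $s_m(T(S))<\tau<1$, then the mean of $\log|S|$ over $|u|=\tau^{1/\ell}$ is at most $\log3+(1-m/\ell)\log\tau$.
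\end{lemma}

\begin{proof}
Reversing the rows of $T(S)$ gives the nonzero part of the matrix of the Hankel operator with symbol $u^{-\ell}S$. By the theorem of Adamjan, Arov and Kre\u{\i}n \cite{AAK}, its singular value $s_m$ is the infimum of $\|u^{-\ell}S-g/b\|_{L^\infty(\T)}$ over $g\in H^\infty$ and Blaschke products $b$ of degree at most $m$. Thus we can find $g$ and $b$ with $|bS-u^\ell g|\le\tau$ in $\D$, and then $|g|\le2$. On the circle $|u|=\tau^{1/\ell}$ we have $|bS|\le3\tau$, while the mean of $\log|b|$ is at least $(m/\ell)\log\tau$.
\end{proof}

\begin{lemma}\label{lem4.5}
Let $\Gamma$ be a real lower triangular $\ell\times\ell$ matrix with diagonal entries at least $1/e$. For $y\in\R^\ell$ and $\rho>0$, at most $(\ell+1)^{30\rho^2}$ vectors $x\in\Z^\ell$ satisfy $|y+\Gamma x|\le\rho$.
\end{lemma}

\begin{proof}
Given $x_1,\ldots,x_{j-1}$, the possible values of the $j$th coordinate of $y+\Gamma x$ form a progression with step at least $1/e$. Label them $0,1,2,\ldots$ in order of absolute value. The value with label $t$ has modulus at least $t/(2e)$. The labels $t_1,\ldots,t_\ell$ determine $x$, and $\sum t_j\le\sum t_j^2\le4e^2\rho^2\le30\rho^2$.
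\end{proof}

The last lemma is the standard device of randomized rounding.

\begin{lemma}\label{lem4.6}
Let $\Pi_j\in\R[z]$ be monic of degree $j$, $j\ge0$. Let $Q\in\R[z]$ have degree at most $n$, and let $0\le m\le n$. There are uncorrelated random variables $\varepsilon_m,\ldots,\varepsilon_n\in[-1,1]$ of mean zero such that $Q+\sum_{j=m}^n\varepsilon_j\Pi_j$ has integer coefficients in all degrees $\ge m$.
\end{lemma}

\begin{proof}
For $j=n,n-1,\ldots,m$ in turn, choose $\varepsilon_j$ to round the current coefficient of $z^j$ up or down, with the probabilities that make its conditional mean zero.
\end{proof}

\subsection{Proofs for Section 1}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
The exceptional set is Borel, because $M_K(P)$ depends continuously on $\psi$. Fix $\psi_0\in X$, let $\varphi$ be given by \eqref{1.4}, and let $b_j$ be its coefficients as in \eqref{1.1}. Fix an integer $B\ge2$. It suffices to prove the conclusion almost surely on the event $\Omega_B$ that $\varphi$ defines a smooth domain and $1/B\le|\varphi'|\le B$. Constants below depend only on $B$, and $n$ is large in terms of $B$.

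Choose an integer $R\ge2$ so large that
\begin{align}\label{4.4}
\tau:=(4e^{B+1}R^2)^{-10}\quad\text{satisfies}\quad1+10\log(1/\tau)\le R.
\end{align}
Let $k_0:=100\lfloor n^{3/4}/100\rfloor$. A \emph{scale} is an integer $k=k_0R^i$ with $i\ge1$ and $k\le n/L^{12}$. There are at most $L$ scales, and each is at least $n^{3/4}$. For a scale $k$, we set
\[
q:=n/k\ge L^{12},\qquad r:=e^{-1/k},\qquad\ell:=k/10,\qquad\beta:=e^{B+1}\sqrt n/q^2.
\]

Let $f(u):=1+\sum_{j\ge1}b_ju^j=u\varphi(1/u)$. For an integer vector $\mathbf c=(c_0,c_1,\ldots)$ of length at most $k$, define
\[
F_{\mathbf c}:=\sum_ic_iu^if^{\,n-i},\qquad D_{\mathbf c}:=\sum_i(n-i)c_iu^if^{\,n-i-1}.
\]
Since $f-uf'=\varphi'(1/u)$, we have
\begin{align}\label{4.5}
nF_{\mathbf c}-uF_{\mathbf c}'=\varphi'(1/u)\,D_{\mathbf c}.
\end{align}
Given also $H\in\mathcal N_k$, put
\[
Y(u):=F_{\mathbf c}(ru)e^{-H(u)},\qquad W(u):=D_{\mathbf c}(ru)e^{-H(u)}.
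\]
The coefficient $Y_j$ is $r^jc_j$ plus a linear combination of $c_0,\ldots,c_{j-1}$, whose coefficients depend on $\varphi$ only through $b_1,\ldots,b_j$. For $t=1,\ldots,10$, we call $\mathbf c\in\Z^{t\ell}$ \emph{short} for the pair $(k,H)$ if
\begin{align}\label{4.6}
|Y|_{t\ell}\le\beta,\qquad|W|_\ell\le2Bn\beta,\qquad s_{8\ell/10}(T(W))\ge\frac{\tau n\beta}{2B}.
\end{align}
This property involves only the variables $\xi_j$ with $j<t\ell$. The last two conditions depend only on the first $\ell$ entries of $\mathbf c$. In particular, the initial segments of lengths $\ell,2\ell,\ldots$ of a short vector are short.

\medskip
\emph{Step 1. A polynomial of small measure gives a short vector.} Suppose that $\Omega_B$ holds, and that $P(z)=\sum_{i=0}^nc_iz^{n-i}\in\Z[z]$ has degree $n$ and simple zeros, and violates \eqref{1.3}. We claim that $\mathbf c=(c_0,\ldots,c_{k-1})$ is short for some pair $(k,H)$.

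Consider the inequality $\exp J(e^{-1/k})<\sqrt n\,(k/n)^2$. By \eqref{4.3}, it fails for $k=k_0$, and it holds for the largest scale, which exceeds $n/(RL^{12})$. Let $k$ be the first scale for which it holds. Then
\begin{align}\label{4.7}
\exp J(r)<\sqrt n/q^2,\qquad\exp J(e^{-R/k})\ge\sqrt n/(Rq)^2.
\end{align}
Take $N$ from Lemma \ref{lem4.2}, let $N_{<k}$ be its part of degree less than $k$, and choose $H\in\mathcal N_k$ with $|N_{<k}-H|\le1$ in $\D$. The function
\[
S(u):=F(ru)\exp\big(-N(u)+N_{<k}(u)-H(u)\big)
\]
satisfies $|S|\le\beta$ in $\D$. Since $F\equiv F_{\mathbf c}$ modulo $u^k$, we have $S\equiv Y$ modulo $u^k$. This gives the first condition in \eqref{4.6}.

The exponent in the definition of $S$ vanishes at $0$. Hence the mean of $\log|S/\beta|$ over $|u|=\tau^{1/\ell}$ is $J(r\tau^{1/\ell})-\log\beta$. We have $r\tau^{1/\ell}\ge e^{-R/k}$ by \eqref{4.4}, so \eqref{4.7} shows that this mean is at least
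\[
-\log(e^{B+1}R^2)=\log4+\tfrac1{10}\log\tau.
\]
Lemma \ref{lem4.4} now gives
\begin{align}\label{4.8}
s_{9\ell/10}(T(S))\ge\tau\beta.
\end{align}
To pass from $S$ to $W$, put $\chi(u):=\varphi'(1/(ru))$. It follows from \eqref{4.5} that
\[
\chi W\equiv n(S-E)\pmod{u^\ell},\qquad E:=u(S'+H'S)/n.
\]
Since $|uH'|_k^2\le7knL$, we have
\[
|E|_\ell\le\beta\big(\ell+\sqrt{7knL}\big)/n\le C\beta\sqrt{L/q}=o(\beta).
\]
The squares of the singular values of $T(E)$ have sum at most $\ell|E|_\ell^2$, so $s_{\ell/10}(T(E))=o(\beta)$. Weyl's inequality and \eqref{4.8} yield
\[
s_{8\ell/10}(T(S-E))\ge s_{9\ell/10}(T(S))-s_{\ell/10}(T(E))\ge\tau\beta/2.
\]
Both $T(\chi)$ and its inverse $T(1/\chi)$ have norm at most $B$. The other two conditions in \eqref{4.6} follow, and the claim is proved.

\medskip
\emph{Step 2. Short vectors are unlikely.} Fix a pair $(k,H)$. In this step we do not restrict to $\Omega_B$. For $t=1,\ldots,9$, let
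\[
\eta_t(u):=\sum_{j=t\ell}^{(t+1)\ell-1}r^j\sigma_j\xi_j\,u^{j-t\ell},
\]
and let $\mathcal G_t$ be the event that $|\eta_t|\le1/k$ in $\D$. For $\ell\le j<k$ we have
\begin{align}\label{4.9}
c\,k^{-3/2}L^{-2}\le r^j\sigma_j\le C\,k^{-3/2}L^{-2}.
\end{align}
Thus $\mathcal G_t$ fails with probability at most $n^{-3}$, by \eqref{4.1}. Note that $\mathcal G_t$ does not depend on $H$. Let $\nu_t$ be the number of short vectors of length $t\ell$ if $\mathcal G_1,\ldots,\mathcal G_{t-1}$ all hold, and let $\nu_t=0$ otherwise.

Since $q^2\beta^2=Ck/q\le Ck/L^{12}$, we have
\begin{align}\label{4.10}
(\ell+1)^{30(3Bq\beta)^2}\le e^k.
\end{align}
In particular, $\nu_1\le e^k$ by Lemma \ref{lem4.5}.

Now let $1\le t\le9$, and condition on all $\xi_j$ with $j<t\ell$. Fix a short vector of length $t\ell$, and consider its extensions $\mathbf c$ by a block $x\in\Z^\ell$. The next $\ell$ Gaussian variables add the polynomial $h=\sum_{j=t\ell}^{(t+1)\ell-1}\sigma_j\xi_ju^j$ to $f$. As $h^2\equiv0$ modulo $u^{(t+1)\ell}$, this changes $F_{\mathbf c}$ by $D_{\mathbf c}h$ modulo $u^{(t+1)\ell}$, and only $D_{\mathbf c}$ modulo $u^\ell$ matters in that product. Identifying $\eta_t$ with its vector of coefficients, we obtain the exact formula
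\begin{align}\label{4.11}
(Y_j)_{t\ell\le j<(t+1)\ell}=y+\Gamma x+T(W)\eta_t.
\end{align}
Here $y$, $\Gamma$ and $T(W)$ are determined by the conditioning and the fixed short vector, and $\Gamma$ is lower triangular with diagonal entries $r^j\ge1/e$.

If the extension is short and $\mathcal G_t$ holds, then
\[
|y+\Gamma x|\le\beta+|W|_\ell\,\sup_\D|\eta_t|\le3Bq\beta.
\]
By Lemma \ref{lem4.5} and \eqref{4.10}, this confines $x$ to a set of at most $e^k$ vectors, which does not depend on $\eta_t$. Fix one such $x$, and put $m:=8\ell/10=0.08k$. By \eqref{4.6} and \eqref{4.9}, the vector $T(W)\eta_t$ is the image of a standard Gaussian vector under a matrix with at least $m$ singular values not less than
\[
s:=c\,n\beta k^{-3/2}L^{-2}=c\,q\beta k^{-1/2}L^{-2}.
\]
Its projection to the span of the corresponding $m$ left singular vectors has density at most $s^{-m}$. A ball of radius $\beta$ in $\R^m$ has volume at most $(C\beta/\sqrt k)^m$. Hence the vector \eqref{4.11} has norm at most $\beta$ with probability at most $(CL^2/q)^m$. We conclude that
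\[
\E\nu_{t+1}\le e^k(CL^2/q)^{0.08k}\,\E\nu_t,\qquad\text{and so}\qquad\E\nu_{10}\le(CL^2/q)^{0.72k}.
\]

\medskip
\emph{Step 3. Summation.} By Lemma \ref{lem4.3} and the inequality $q\ge L^{12}$, the sum of $\E\nu_{10}$ over $H\in\mathcal N_k$ is at most
\[
\big(CLq^{1/2}\big)^k\big(CL^2/q\big)^{0.72k}\le\big(CL^{2.44}q^{-0.22}\big)^k\le\big(CL^{-0.2}\big)^k\le e^{-k}.
\]
Sum over the scales, and use Step 1. The probability that $\Omega_B$ holds and \eqref{1.3} fails for some integer polynomial of degree $n$ with simple zeros is at most $L\big(\exp(-n^{3/4})+9n^{-3}\big)$. This is summable in $n$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1.2}]
The Faber polynomial $\Phi_j$ of $K$ is real and monic of degree $j$, and
\begin{align}\label{4.12}
\Phi_j(z)=\frac1{2\pi i}\int_{|w|=\rho}\frac{w^j\varphi'(w)}{\varphi(w)-z}\,dw,\qquad z\in K,\ \rho>1.
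\end{align}
Take $\rho=1+1/n$. Since $\varphi$ is bi-Lipschitz, we obtain $|\Phi_j|\le CL$ on $\partial K$ for $j\le n$. Apply Lemma \ref{lem4.6} to $(\Phi_n-z^n-2)/4$, which has degree less than $n$, with $\Pi_j=\Phi_j$ and $m=0$. The polynomial $P=\Phi_n+4\sum_{j<n}\varepsilon_j\Phi_j$ is monic, has integer coefficients, and is congruent to $z^n+2$ modulo $4$. It is irreducible by Eisenstein's criterion. Finally, $\E\,M_K(P)^2\le\E\int|P|^2\,d\mu\le CnL^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.3}]
If $P$ is irreducible and $M_K(P)\le T$, then $\deg P$ is bounded by Theorem \ref{thm1.1}. The leading coefficient and the zeros are bounded by the definition of $M_K$. This proves (a). Part (b) follows from (a) with $T=2$ and multiplicativity.
\end{proof}

\subsection{Proofs for Section 2}

We need the theorem of Clunie and Pommerenke \cite{CP}: there are absolute constants $C,\kappa>0$ such that every univalent function of the form \eqref{1.1} satisfies
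\begin{align}\label{4.13}
\int_0^{2\pi}|\varphi'(\rho e^{i\theta})|\,d\theta\le C(\rho-1)^{\kappa-1/2},\qquad1<\rho\le3.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
Convergence in $A^p(K)$ implies locally uniform convergence in the interior of $K$, so $r_Q$ is continuous. It maps $\Z[z]$ into itself because $Q$ is monic. Thus \eqref{2.1} is necessary. For the converse, let $\mathcal Z$ be the closure of $\Z[z]$ in $A^p(K)$, and put $s:=\max(p,3/2)\in(1,2)$.

We first show that the group $A^p(K)/\mathcal Z$ is compact. Let $\Pi_j:=\Phi_{j+1}'/(j+1)$, and let $\varepsilon_j\in[-1,1]$ be uncorrelated random variables of mean zero. Let $N$ be a power of $2$. The sums below are over $N\le j+1<2N$. Differentiate \eqref{4.12} in $z$, average over $\rho\in[1+1/N,1+2/N]$, and substitute $\zeta=\varphi(w)$. This gives
\[
\sum\varepsilon_j\Pi_j(z)=\iint_\C\frac{h(\zeta)}{(\zeta-z)^2}\,dA(\zeta),\qquad z\in K,
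\]
where
\[
h(\varphi(w))=\frac1{2\pi|w|\,\overline{\varphi'(w)}}\sum\frac{N\varepsilon_j}{j+1}\,w^{j+2},\qquad1+\frac1N\le|w|\le1+\frac2N,
\]
and $h=0$ elsewhere. The last sum has second moment at most $CN$. The Beurling transform is bounded on $L^s(\C)$ \cite{St}. Together with H\"older's inequality and \eqref{4.13}, this yields
\begin{align*}
\E\Big\|\sum\varepsilon_j\Pi_j\Big\|_s^s&\le CN^{s/2}\int_{1+1/N}^{1+2/N}\int_0^{2\pi}|\varphi'(\rho e^{i\theta})|^{2-s}\,d\theta\,d\rho\\
&\le CN^{s/2-1+(2-s)(1/2-\kappa)}=CN^{-(2-s)\kappa}.
\end{align*}
The $s$th roots of these bounds are summable over the powers of $2$. By Lemma \ref{lem4.6}, for each $\delta>0$ there is $m$ such that every real polynomial lies within distance $\delta$ of
\[
\Z[z]+\Big\{\sum_{j<m}x_jz^j:0\le x_j\le1\Big\}
\]
in $A^p(K)$. Hence the complete metric group $A^p(K)/\mathcal Z$ is totally bounded, and therefore compact. If $\mathcal Z$ were discrete, the infinite dimensional space $A^p(K)$ would be locally compact. So the closed group $\mathcal Z$ has no isolated points, and it is uncountable.

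Now let $f$ satisfy \eqref{2.1}. Continuous characters separate the points of a compact abelian group. Moreover, every continuous character of a real topological vector space has the form $e^{2\pi i\Lambda}$, where $\Lambda$ is a continuous linear functional \cite[\S2]{Ba}. Thus it is enough to prove that $\Lambda(f)\in\Z$ for every continuous linear functional $\Lambda\ne0$ on $A^p(K)$ with $\Lambda(\Z[z])\subset\Z$. Since $|\Lambda(P)|\le C\|P\|_s$, the Hahn--Banach theorem gives $g\in L^{s/(s-1)}(K)$ with $\Lambda(P)=\operatorname{Re}\iint_KPg\,dA$ for $P\in\R[z]$. After replacing $g(z)$ by $(g(z)+\overline{g(\bar z)})/2$, we may omit the real part.

Following P\'olya \cite{Po}, we consider the integer Hankel determinants
\[
\Delta_n:=\det\big(\Lambda(z^{i+j})\big)_{0\le i,j<n}=\frac1{n!}\int_{K^n}\prod_{i<j}(z_i-z_j)^2\prod_{j=1}^ng(z_j)\,dA(z_j).
\]
Let $\mu^*(z):=\sup_{t>0}t^{-2}\mu(\{\zeta:|\zeta-z|<t\})$. By the Hardy--Littlewood maximal theorem, the set $\{\mu^*>y\}$ has area at most $C/y$. Since $s<2$, it follows that $\sqrt{\mu^*}\in L^s(K)$. For distinct $z_j\in K$ with $\mu^*(z_j)<\infty$, we use Lemma \ref{lem4.1} with $r_j=(n\mu^*(z_j))^{-1/2}$. As $G(z_j)=0$, Jensen's formula gives
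\[
\int G\,d\lambda_j=\int_0^{r_j}\mu(\{\zeta:|\zeta-z_j|<t\})\,\frac{dt}t\le\frac1{2n}.
\]
Therefore $\prod_{i<j}|z_i-z_j|^2\le e^n\prod_j\sqrt{n\mu^*(z_j)}$, and
\[
|\Delta_n|\le\frac1{n!}\left(e\sqrt n\iint_K|g|\sqrt{\mu^*}\,dA\right)^n\to0.
\]
Thus $\Delta_n=0$ for all large $n$. By Kronecker's criterion, the sequence $\Lambda(z^j)$ satisfies a linear recurrence. In other words, the ideal
\[
I:=\Big\{Q\in\C[z]:\iint_KQ(z)z^jg(z)\,dA=0\ \text{ for all }j\ge0\Big\}
\]
is nonzero. By Fatou's lemma on rational power series with integer coefficients, its monic generator $Q$ belongs to $\Z[z]$. Both results can be found in \cite[Ch. I]{Sa}. Since $\Lambda\ne0$, the polynomial $Q$ is not constant.

Suppose that a zero $a$ of $Q$ is not interior to $K$. Then $a$ is a limit of points $a'\notin K$. Each $1/(z-a')$ is a uniform limit of polynomials on $K$ by Runge's theorem, and $1/(z-a')\to1/(z-a)$ in $L^s(K)$ because $s<2$. Hence $Q/(z-a)\in I$, which is impossible. Thus $Q\in\mathcal Q(K)$. We have $\Lambda=\Lambda\circ r_Q$ on $\R[z]$, and by continuity on $A^p(K)$. It follows from \eqref{2.1} that $\Lambda(f)=\Lambda(r_Q(f))\in\Z$.
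\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
We first show that for any smooth domain and any polynomial $P$ of degree $n\ge2$,
\begin{align}\label{4.14}
M_K(P)\le C(K,p)\,(nL)^{1/p}\,\|P\|_p.
\end{align}
Let $N=\lceil nL\rceil$, and let $I_1,\ldots,I_N\subset\partial K$ be the images under $\varphi$ of $N$ equal arcs of $\T$, so that $\mu(I_j)=1/N$. As $\partial K$ is of class $C^1$, there are disks $D_j\subset K$ of radius $c/N$ within distance $C/N$ of $I_j$. They have bounded overlap, because $\varphi$ is bi-Lipschitz. Hence the average $\nu$ of their normalized area measures satisfies $d\nu\le CN\,dA$. For any $t\in\C$, the area mean of $\log|z-t|$ over $D_j$ and its $\mu$-mean over $I_j$ differ by at most $C/(1+N\dist(t,I_j))$. The sum of these errors over $j$ is at most $C\log N$. Thus
\[
\log M_K(P)\le\int\log|P|\,d\nu+\frac{Cn\log N}N\le\frac1p\log\int|P|^p\,d\nu+C,
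\]
and \eqref{4.14} follows.

Now let $K$ satisfy the conclusions of Theorem \ref{thm1.1} and Corollary \ref{cor1.3}. Suppose that, for some $p>2$, there are infinitely many $P\in\Z[z]$ with bounded $\|P\|_p$. Their degrees $n$ tend to infinity. Write $P=P_0P_1$, where $P_0$ collects the monic irreducible factors of measure $1$. By \eqref{4.14} and \eqref{1.2}, the polynomial $P_1$ has $O(L)$ irreducible factors. By \eqref{4.14} and \eqref{1.3}, each has degree at most $n^{2/p+o(1)}$. Hence $\deg P_1=o(n)$. The zeros of $P_0$ belong to a fixed finite set $Z\subset K$. Passing to a subsequence, we obtain
\[
\frac1n\log|P_0(z)|\to v(z):=\sum_{a\in Z}t_a\log|z-a|,\qquad t_a\ge0,\quad\sum_{a\in Z}t_a=1,
\]
locally uniformly off $Z$.

If $v$ is positive somewhere on $K$, then $v\ge c>0$ on a closed disk $D\subset K\setminus Z$. The mean of $\log|P_1|$ over $D$ is at least $-C\deg P_1$, so the mean of $\log|P|$ over $D$ tends to infinity. This contradicts the bound on $\|P\|_p$. Thus $v\le0$ on $K$. The function $v-G$ is harmonic off $K$ and vanishes at infinity, and the maximum principle gives $v=G$ off $K$. In particular, $t_a=0$ for $a\in\partial K$. So $\varphi^{-1}(z)=\prod_a(z-a)^{t_a}$ extends analytically across $\partial K$, and its derivative does not vanish there because $\varphi'$ is bounded. Hence $\varphi$ extends analytically across $\T$, and $|b_j|\le j^{-2}$ for all large $j$.

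For the map \eqref{1.4}, with any $\psi_0$, we have $\Prob(|b_j|\le j^{-2})\le j^{-2}/\sigma_j\to0$. The last conclusion therefore has probability zero, and the theorem follows.
\end{proof}

\subsection{Proofs for Section 3}

Let $g\not\equiv0$ be analytic in $\D$, and let $g_mz^m$ be its lowest nonzero term. By Jensen's formula,
\begin{align}\label{4.15}
\frac1{2\pi}\int_0^{2\pi}\log|g(te^{i\theta})|\,d\theta\ge\log|g_m|+m\log t,\qquad0<t<1.
\end{align}
Suppose that $f=\sum f_jz^j$, and that $f_k$ is its first coefficient not in $\Z$. For any $P\in\Z[z]$, the function $g=f-P$ then satisfies
\begin{align}\label{4.16}
m\le k\quad\text{and}\quad|g_m|\ge\min(1,\dist(f_k,\Z)).
\end{align}

\begin{proof}[Proof of Corollary \ref{cor3.1}]
Integrating \eqref{4.15}, we obtain $\|g\|_0\ge e^{-m/2}|g_m|$. Since $\|g\|_0\le\|g\|_p$, the necessity follows from \eqref{4.16} for all $p$. Conversely, let $f$ have integer coefficients. If $p>0$, we apply Theorem \ref{thm2.1}, noting that $\mathcal Q(\overline\D)$ consists of the powers of $z$. If $p=0$, let $P_n$ be the partial sums of $f$. Then $|P_n|\le e^{o(n)}$ in $\D$, and $|f-P_n|\le C(2/3)^n$ for $|z|\le1/2$. Hence
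\[
\iint_\D\log|f-P_n|\,dA\le-cn+o(n)+\iint_\D\log^+|f|\,dA\to-\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3.2}]
In the Smirnov class, the left side of \eqref{4.15} is at most $\log M(g)$, so $M(g)\ge|g_m|$. By \eqref{4.16}, the coefficients of $f$ are integers. Then $M(f-P_n)\ge1$ unless $f=P_n$.
\end{proof}

\end{document}
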